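\documentclass[twoside,12pt]{article}
\usepackage{fullpage}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}

\newtheorem{theorem}{Theorem}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Mod}{{\rm Mod}}
\newcommand{\Fin}{{\rm Fin}}
\newcommand{\supp}{{\rm supp}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}

\title{Rigidity at infinity for big mapping class groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $\Mod_f(S)$ be the group of finitely supported mapping classes of an infinite-type surface $S$. We show that the abstract group $\Mod(S)/\Mod_f(S)$ determines $S$ up to finitely many handles and punctures. An isomorphism between two such quotients is induced by a homeomorphism defined near infinity if it is Borel, if $S$ is for instance a finite-type surface minus a Cantor set, or, for all surfaces, if the Proper Forcing Axiom holds. As an application we classify big mapping class groups up to local isomorphism.
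\end{abstract}

\section{Introduction}

Throughout, $S$ and $S'$ are connected orientable surfaces of infinite type with empty boundary. Hern\'andez Hern\'andez, Morales and Valdez \cite{HMV} and, independently, Bavard, Dowdall and Rafi \cite{BDR} extended a theorem of Ivanov \cite{Ivanov} by proving that every isomorphism of curve graphs $\C(S)\to\C(S')$ comes from a homeomorphism. As a consequence, the abstract group $\Mod(S)$ determines $S$ \cite{BDR}. This rigidity is carried by the countable normal subgroup $\Mod_f(S)$ of classes supported on finite-type subsurfaces, which contains all Dehn twists. We show that it survives when this subgroup is killed.

Call a closed subgroup $G$ of the extended mapping class group $\Mod^*(S)$ \emph{large} if it contains a nontrivial power of the Dehn twist about each curve lying outside some finite-type subsurface. Examples are $\Mod^*(S)$, $\Mod(S)$, the pure mapping class group, the closure of the compactly supported one, and all their open subgroups. Put
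$$G_f=G\cap\Mod_f(S),\qquad G_\infty=G/G_f.$$
An isomorphism $\Phi:G_\infty\to G'_\infty$ is \emph{Borel} if its graph $\{(g,g'):\Phi(gG_f)=g'G'_f\}$ is a Borel subset of $G\times G'$. A \emph{homeomorphism at infinity} is a homeomorphism between the complements of finite-type subsurfaces (Definition \ref{DEF:Germ}). Finally, $S$ has \emph{wandering ends} if every end that is not a puncture has a neighbourhood $D$, bounded by one curve, whose iterates $D,s(D),s^2(D),\dots$ under some homeomorphism $s$ are pairwise disjoint and leave every compact set. This holds for every finite-type surface minus a Cantor set, and for the blooming Cantor tree.

\begin{theorem}\label{THM:Main}
Let $G<\Mod^*(S)$ and $G'<\Mod^*(S')$ be large, and let $\Phi:G_\infty\to G'_\infty$ be an isomorphism of abstract groups. Then $S$ and $S'$ are homeomorphic at infinity. Moreover, $\Phi$ is induced by a unique homeomorphism at infinity in each of the following cases:
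\begin{enumerate}
\item[(a)] $\Phi$ is Borel;
\item[(b)] $S$ has wandering ends and $G$ is $\Mod(S)$ or $\Mod^*(S)$;
\item[(c)] Todor\v{c}evi\'c's Open Colouring Axiom ${\rm OCA}$ and Martin's Axiom ${\rm MA}_{\aleph_1}$ hold.
\end{enumerate}
\end{theorem}

The first conclusion, (a) and (b) are theorems of ZFC. The axioms in (c) follow from the Proper Forcing Axiom and are consistent with ZFC, so the existence of a non-geometric isomorphism cannot be proved in ZFC. The first conclusion is optimal, and gives a complete classification:

\begin{theorem}\label{THM:Classification}
The following are equivalent:
\begin{enumerate}
\item $\Mod(S)/\Mod_f(S)$ and $\Mod(S')/\Mod_f(S')$ are isomorphic;
\item $\Mod(S)$ and $\Mod(S')$ have isomorphic open subgroups, either as abstract or as topological groups;
\item $S$ and $S'$ are homeomorphic at infinity;
\item $S$ and $S'$ become homeomorphic after adding finitely many handles and punctures.
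\end{enumerate}
\end{theorem}

To our knowledge, the earlier algebraic rigidity theorems for big mapping class groups \cite{PV,BDR,AGKMTW,McLeay} all proceed by recognising finitely supported elements inside the group, and $G_\infty$ has none. The closest precedent comes from permutation groups. Alperin, Covington and Macpherson \cite{ACM} proved that the symmetric group of $\N$ modulo the finitary permutations has outer automorphism group $\Z$; see also \cite{Truss}. Other quotients of this kind are far from rigid. Under the Continuum Hypothesis $\mathcal{P}(\N)/\Fin$ has $2^{\mathfrak c}$ automorphisms, and reduced products forget most of their factors \cite{FGVV,DFV}.

Our \textbf{main contribution} is an automatic lifting theorem (Proposition \ref{PROP:Lifting}). Infinite chains of curves give a system of equations in $G_\infty$ which pins down each subproduct of an infinite multitwist. Any isomorphism preserves this system, and is thereby forced to act on the multitwist one factor at a time. This recovers enough of the curve graph near infinity to apply \cite{HMV}. The use of a shift to rigidify a quotient is inspired by the case of the symmetric group, and the Baire category arguments are adapted from the theory of $\mathcal{P}(\N)/\Fin$ \cite{Velickovic,FGVV}. Case (c) also relies on a theorem of De Bondt, Farah and Vignati \cite{DFV} and an argument of Todor\v{c}evi\'c \cite{Todorcevic}.

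\emph{Applications}. The following two results need no additional axioms.
\begin{enumerate}
\item Ivanov used his theorem to describe the isomorphisms between finite-index subgroups. For a topological group, the corresponding problem is to describe the isomorphisms between open subgroups (see \cite{BEW} for profinite groups).
\begin{theorem}\label{THM:Local}
Let $\theta:G\to G'$ be an abstract isomorphism between large groups, for instance between open subgroups of $\Mod^*(S)$ and $\Mod^*(S')$. Then $\theta(G_f)=G'_f$, and the resulting map $G_\infty\to G'_\infty$ is induced by a unique homeomorphism at infinity $h$. If $\theta$ is continuous, then $\theta(g)=hgh^{-1}$ on an open subgroup of $G$.
\end{theorem}

\item The theorem of \cite{ACM} has an exact counterpart for surfaces, in which the index of an almost permutation is replaced by a difference of genera.
\begin{theorem}\label{THM:Out}
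The outer automorphism group of $\Mod^*(S)/\Mod_f(S)$ is trivial if $S$ is the sphere minus a Cantor set, and infinite cyclic if $S$ is the blooming Cantor tree.
\end{theorem}
\end{enumerate}

We do not know whether the axioms in (c) can be removed for all surfaces. The simplest cases are the Loch Ness monster and the flute. For these we prove in ZFC that $G_\infty$ determines the surface at infinity, but not that each of its automorphisms is geometric.

\textbf{Reader's guide.} In \S\ref{SEC:Prelim} we set up exhaustions and infinite multitwists. In \S\ref{SEC:Algebraic} we prove the lifting theorem and obtain a correspondence between sequences of curves. In \S\ref{SEC:Topological} we show that this correspondence preserves the topology of the ends. Theorem \ref{THM:Main} is proved in \S\ref{SEC:Proof}, and its consequences in \S\ref{SEC:Applications}.

\section{Preliminaries}\label{SEC:Prelim}

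A \emph{curve} is the isotopy class of an essential simple closed curve, and $\C^0(S)$ is the set of curves. Two curves \emph{cross} if their intersection number $i(\cdot,\cdot)$ is positive. A curve is \emph{outer} if it bounds a twice-punctured disc. For a connected essential subsurface $Y$, we write $\C^0(Y)$ for the set of curves in $Y$ that are not parallel to its boundary. Any two elements of $\C^0(Y)$ are crossed by a third one, and if $a\ne b$ are in $\C^0(Y)$ then some element of $\C^0(Y)$ crosses $a$ and not $b$. ``Almost all'' means all but finitely many.

\begin{definition}[\sc Principal exhaustion]
A subsurface $K\subset S$ is \emph{principal} if it is connected, of finite type and closed as a subset, its boundary consists of finitely many distinct separating curves, and each component of $S\setminus K$ has infinite type. A \emph{principal exhaustion} is a sequence $(K_i)_{i\ge1}$ of principal subsurfaces with union $S$, each in the interior of the next, such that the closure of each component of $K_{i+1}\setminus K_i$ has Euler characteristic at most $-2i-2$. These closures are the \emph{pieces of level $i$}.
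\end{definition}

This is the notion used in \cite{HMV}, with a stronger demand on complexity. Principal exhaustions can be built inductively, each term containing any prescribed finite-type subsurface. A subsequence of a principal exhaustion is principal. Each component of $S\setminus K$ has a single boundary curve. Thus a piece of level $i$ has one \emph{lower} boundary curve, in $\partial K_i$, and at least one \emph{upper} boundary curve, in $\partial K_{i+1}$.

Let $E(S)$ be the space of ends and $E_\infty(S)$ the compact subset of ends that are not punctures. It contains the closed set $E_g(S)$ of non-planar ends and the closed set $E_p(S)$ of limits of punctures. Each component $W$ of the complement of a principal subsurface determines a nonempty clopen set $\widehat W\subset E_\infty(S)$, and these sets form a basis.

\begin{definition}[\sc Divergent sequence]
A curve is \emph{outside} $K$ if it lies in $\C^0(W)$ for a component $W$ of $S\setminus K$. A property holds \emph{near infinity} if it holds for all curves outside some principal subsurface. A sequence of curves \emph{diverges} if, for each principal $K$, almost all its terms are outside $K$; equivalently, if each curve crosses only finitely many terms. It \emph{converges} to $e\in E_\infty(S)$ if almost all its terms lie in $\C^0(W)$ whenever $e\in\widehat W$. A set of curves is \emph{locally finite} if, for each principal $K$, almost all its elements are outside $K$. A \emph{multicurve} is a locally finite set of curves no two of which cross.
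\end{definition}

Every divergent sequence has a convergent subsequence. Every multicurve extends to a pants decomposition, that is, a multicurve whose complementary components are thrice-punctured spheres.

\begin{remark}\label{RMK:Choices}
Let $(a_n)$ and $(b_n)$ diverge. If $a_n\neq b_n$ for all $n$, then there is a divergent sequence whose $n$-th term crosses $a_n$ and not $b_n$. If both sequences converge, then their limits are equal if and only if there is a divergent sequence whose $n$-th term crosses both $a_n$ and $b_n$ for almost all $n$. Indeed, the required curves can be chosen in components of $S\setminus K_{i(n)}$ with $i(n)\to\infty$.
\end{remark}

\begin{definition}[\sc Homeomorphism at infinity]\label{DEF:Germ}
A \emph{homeomorphism at infinity} from $S$ to $S'$ is a homeomorphism $h:\overline{S\setminus K}\to\overline{S'\setminus K'}$ with $K$ and $K'$ principal. Two of them are identified if they agree on curves near infinity. We say that $h$ \emph{induces} $\Phi:G_\infty\to G'_\infty$ if, whenever $\Phi(gG_f)=g'G'_f$, we have $g'h(c)=hg(c)$ for $c$ near infinity.
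\end{definition}

We recall some standard facts; see \cite{AV}. The group $\Mod^*(S)$ is Polish, with the topology of pointwise convergence on $\C^0(S)$. The subgroups $U_K$ of classes having a representative which is the identity on $K$, for $K$ principal, are open and form a basis at $1$. In particular, each element of $\Mod_f(S)$ has open centralizer. If $g_n\to1$ and the $g_n$ commute, then $\prod_{n\in I}g_n$ converges for every $I\subset\N$. By the Alexander method \cite{HMVAlexander}, a class lies in $\Mod_f(S)$ if and only if it fixes the curves near infinity. We write $\equiv$ for congruence modulo $\Mod_f(S)$.

\begin{definition}[\sc Support]
The \emph{support} of $g\in\Mod^*(S)$ is the closed set $\supp(g)\subset E_\infty(S)$ of limits of sequences $(c_n)$ with $g(c_n)\ne c_n$.
\end{definition}

The support depends only on the congruence class of $g$, and is empty exactly when $g\equiv1$. Let $C\subset E_\infty(S)$ be clopen. By compactness, $\supp(g)\cap C=\emptyset$ if and only if, for some $i$, the class $g$ fixes every curve in each component $W$ of $S\setminus K_i$ with $\widehat W\cap C\neq\emptyset$. Hence this condition defines a Borel subgroup.

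For $1\ne u\in\Mod_f(S)$, let $\partial u$ be the set of curves which have finite $u$-orbit and cross no curve with finite $u$-orbit. It is a nonempty finite multicurve \cite[\S2]{BDR}. We have $\partial(gug^{-1})=g(\partial u)$, $\partial(u^{-1})=\partial u$ and $\partial(T_c^k)=\{c\}$ for $k\neq0$, where $T_c$ is the Dehn twist about $c$. Two facts follow from the definition. If $u$ and $u'$ commute, then $u'$ permutes $\partial u$, so $\partial u$ does not cross $\partial u'$. If $u_n\to1$ and $d_n\in\partial u_n$, then $(d_n)$ diverges.

Let $G$ be large. For $c$ near infinity put $\tau_c=T_c^{2m}$, where $m$ is the least positive integer with $T_c^m\in G$. For $g\in G$ we have $g\tau_cg^{-1}=\tau_{g(c)}^{\pm1}$, and the sign depends only on $g$. We always take principal exhaustions to start with a subsurface outside of which $\tau_c$ is defined.

A \emph{multitwist} on a multicurve $A$ is a product $f=\prod_{a\in A}T_a^{k(a)}$. We extend $k$ by zero to $\C^0(S)$ and call the curves with $k(a)\neq0$ \emph{active}. Ivanov's inequality \cite[Lemma 4.2]{IvanovBook} states that
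$$i(f(b),c)\ \ge\sum_{a\text{ active}}(|k(a)|-2)\,i(b,a)\,i(a,c)-i(b,c).$$
Therefore, if $b$ crosses an active curve, then $f^3(b)$ crosses $b$, and in particular $f(b)\neq b$. A \emph{dual} of a curve $p$ in a pants decomposition $P$ is a curve which crosses $p$ and no other curve of $P$.

\begin{lemma}\label{LEM:Multitwists}
Let $f$ and $f'$ be multitwists with exponents $k$ and $k'$.
\begin{enumerate}
\item If $f\equiv f'$, then $k$ and $k'$ differ at only finitely many curves.
\item If $[f,f']\equiv1$, then only finitely many pairs formed by an active curve of $f$ and an active curve of $f'$ cross.
\item Let $G$ be large and let $X$ be a multicurve on which $\tau$ is defined. There is a finite set $R\subset G$ such that
$$\mathcal T(X)=\{z\in G:\ z\equiv g^2\text{ for some }g\in G\text{ with }[g,q]\equiv1\text{ for all }q\in R\}$$
contains $\prod_{x\in Y}\tau_x$ for every $Y\subset X$, and each of its elements is congruent to a multitwist on $X$.
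\end{enumerate}
\end{lemma}

\begin{proof}
(1) Take a pants decomposition $P$ containing the active curves of $f$. Then $f'$ fixes almost all curves of $P$, so almost all curves of $P$ cross no active curve of $f'$. Hence almost all active curves of $f'$ lie in $P$. After deleting the others, $f^{-1}f'$ is a finitely supported multitwist on $P$. It fixes a dual of almost every $p\in P$, so almost all its exponents vanish.

(2) Since $f'^3ff'^{-3}\equiv f$, part (1) shows that, for almost every active curve $a$ of $f$, the curve $f'^3(a)$ is active for $f$. It therefore does not cross $a$, and so $a$ crosses no active curve of $f'$. Each remaining $a$ crosses only finitely many.

(3) Extend $X$ to a pants decomposition $P$ and choose a dual $b_p$ of each $p\in P\setminus X$. The curves $b_p$ and $b_{p'}$ can cross only if $p$ and $p'$ lie on a common pair of pants, so the duals form at most five multicurves. For each of these, and for $P$, take a multitwist in $G$ whose exponents are nonzero and pairwise distinct in absolute value, omitting the finitely many curves where $\tau$ is undefined. Let $R$ consist of these multitwists. No active curve of an element of $R$ crosses $X$, and $\prod_{x\in Y}\tau_x$ is the square of a multitwist on $X$ lying in $G$. This gives the first assertion.

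Suppose now that $[g,q]\equiv1$ for all $q\in R$. By (1), $g$ fixes almost every $b_p$, and every curve of a cofinite set $P_0\subset P$. Choose a representative which preserves each curve of $P_0$ (see \cite{HMVAlexander}). It preserves each component $Y$ of $S\setminus P_0$. Otherwise $Y$ and $g(Y)$ would share all their boundary curves, and $S$ would be of finite type. Almost every component is a pair of pants, whose three ends cannot be permuted cyclically by $g$. Hence $g^2$ is isotopic to the identity on almost every component, and is congruent to a multitwist on $P$. This multitwist fixes almost every $b_p$, so almost all its active curves lie in $X$.
\end{proof}

\section{Algebraic properties}\label{SEC:Algebraic}

In \S\S\ref{SEC:Algebraic}--\ref{SEC:Proof} we fix large groups $G$, $G'$ and an isomorphism $\Phi:G_\infty\to G'_\infty$. We write $g\sim g'$ if $\Phi(gG_f)=g'G'_f$. Every statement proved for $\Phi$ also applies to $\Phi^{-1}$.

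\begin{definition}[\sc Matched sequences]
Let $(g_n)$ and $(u_n)$ be sequences in $G_f$ and $G'_f$, each tending to $1$ and consisting of pairwise commuting elements. They are \emph{matched} if $\prod_{n\in I}g_n\sim\prod_{n\in I}u_n$ for every set of indices $I$.
\end{definition}

Subsequences of matched sequences are matched. We first show that matched sequences satisfy the same relations. We use the following observation: if $1\neq v_n\to1$ and the $v_n$ commute, then $(v_n)$ has a subsequence whose subproducts are pairwise distinct. It suffices to choose each term in a smaller open subgroup than the previous one, containing none of the earlier terms.

\begin{lemma}\label{LEM:Transfer}
Let $(g^j_n)$ be matched with $(u^j_n)$ for $j=1,\dots,r$, and let $w$ be a group word. Then, for almost all $n$, we have $w(g^1_n,\dots,g^r_n)=1$ if and only if $w(u^1_n,\dots,u^r_n)=1$.
\end{lemma}

\begin{proof}
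Suppose that $w(g^1_n,\dots,g^r_n)=1$ and $v_n=w(u^1_n,\dots,u^r_n)\ne1$ for infinitely many $n$. Finitely supported classes have open centralizers. So we can choose an infinite set $J$ of such $n$ for which terms with different indices commute on both sides, and the products $\prod_{n\in I}v_n$, for $I\subset J$, are distinct. Evaluating $w$ on the products over $I$ gives $1\sim\prod_{n\in I}v_n$. Thus the countable group $G'_f$ contains uncountably many elements, a contradiction. The converse is symmetric.
\end{proof}

The next lemma sends an infinite chain of curves from each piece out to infinity.

\begin{lemma}\label{LEM:Chains}
Let $V$ be the set of pieces of a principal exhaustion $(K_i)$. There is a locally finite family of distinct curves $x_{v,m}$ outside $K_1$, for $v\in V$ and $m\ge0$, such that $x_{v,0}\in\C^0(v)$, and $x_{v,m}$ crosses $x_{w,l}$ if and only if $v=w$ and $|m-l|=1$.
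\end{lemma}

\begin{proof}
Distinguish one upper boundary curve in each piece, and call the next piece across it the \emph{successor}. This partitions $V$ into infinite sequences $v_0,v_1,\dots$ of successors. The level of $v_j$ is at least $j+1$.

From each piece remove a maximal family of disjoint one-holed tori and a small disc around each puncture. The result is planar. Call its boundary circles \emph{holes}, except for the lower curve and the distinguished upper curve. No hole bounds a disc in $S$. A piece of genus $g$, with $p$ punctures and $b$ upper curves, has $g+p+b-1\ge-\chi/2$ holes. So $v_j$ has at least $j+2$ holes.

The union of the planar parts of $v_0,v_1,\dots$ is a cylinder $\mathbb S^1\times[0,\infty)$ with holes, in which $v_j$ occupies $\mathbb S^1\times[j,j+1]$. Choose distinct points $p_0,p_1,\dots\in\mathbb S^1$ and let $L_k=\{p_k\}\times[k,\infty)$. We may choose the identification so that $L_k$ passes through two holes of $v_k$ and one hole of each $v_j$ with $j>k$, and no hole meets two of these lines. Let $H_0,H_1,\dots$ be the holes along $L_k$. Define $x_{v_k,m}$ by taking a thin neighbourhood of the union of $H_m$, $H_{m+1}$ and the segment of $L_k$ between them, and then its boundary circle that is not a hole.

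Consecutive curves on one line fill an essential four-holed sphere, so they cross. All other pairs are disjoint, and the crossing pattern shows that the curves are distinct. The curve $x_{v_k,0}$ lies in $v_k$ and is not parallel to its boundary. Each piece meets only finitely many of the curves, so the family is locally finite.
\end{proof}

\begin{proposition}\label{PROP:Lifting}
Let $V$ be the set of pieces of a principal exhaustion, and choose $c_v\in\C^0(v)$ for each $v\in V$. Then $(\tau_{c_v})_{v\in V}$ is matched with a sequence $(u_v)_{v\in V}$. In particular, every divergent sequence of curves has a subsequence $(c_n)$ for which $(\tau_{c_n})$ is matched with some sequence.
\end{proposition}

\begin{proof}
For $I\subset V$ put $t(I)=\prod_{v\in I}\tau_{c_v}$.

\emph{Step 1: the set $\{(I,g'):t(I)\sim g'\}$ is analytic in $\mathcal P(V)\times G'$.} Take the curves $x_{v,m}$ of Lemma \ref{LEM:Chains}, and choose $b_v\in\C^0(v)$ crossing both $c_v$ and $x_{v,0}$. Call the sequence
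$$c_v,\ b_v,\ x_{v,0},\ x_{v,1},\ x_{v,2},\ \dots$$
the \emph{row} of $v$. Distribute these curves into five multicurves:
$$Y_0=\{c_v\},\quad Y_1=\{b_v\},\quad Y_2=\{x_{v,0}\},\quad Y_3=\{x_{v,2l+1}\},\quad Y_4=\{x_{v,2l+2}\},$$
where $v\in V$ and $l\geq0$. When $|j-k|=1$, a curve of $Y_j$ crosses a curve of $Y_k$ exactly when they are consecutive in a row. Put $t_j=\prod_{y\in Y_j}\tau_y$ and $r_v=\prod_{l\geq0}\tau_{x_{v,2l+2}}$. Given $I\subset V$, consider the following conditions on $z_0,\dots,z_4\in G$:
\begin{enumerate}
\item[(i)] $z_j\in\mathcal T(Y_j)$ for all $j$;
\item[(ii)] $[z_j,z_k^{-1}t_k]\equiv1$ whenever $|j-k|=1$;
\item[(iii)] $[z_3,r_v]\equiv1$ for $v\notin I$, and $[z_3^{-1}t_3,r_v]\equiv1$ for $v\in I$.
\end{enumerate}
One solution is obtained by keeping in each $t_j$ only the factors from the rows of $I$. We claim that $z_0\equiv t(I)$ in every solution.

By (i) we may assume that $z_j$ is a multitwist on $Y_j$. Say that $y\in Y_j$ is \emph{off} if its exponent in $z_j$ is zero, and \emph{on} if it has the same exponent in $z_j$ and $t_j$. By (ii) and Lemma \ref{LEM:Multitwists}(2), almost every pair $y,y'$ of consecutive curves, taken in either order, satisfies: $y$ is off or $y'$ is on. No curve is both on and off. So if $y$ is not off, then $y'$ is on, hence not off, and $y$ is on. If $y$ is off, then it is not on, and $y'$ is off. Therefore almost every row is entirely on or entirely off. By (iii) and Lemma \ref{LEM:Multitwists}(2), such a row is on exactly when $v\in I$. This proves the claim.

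The conditions (i)--(iii) are equations in $G_\infty$, in finitely many unknowns and with countably many parameters that do not depend on $I$. Here each membership in (i) contributes one more unknown. Apply $\Phi$ to the parameters. We find that $t(I)\sim g'$ if and only if the resulting system has a solution in $G'$ with $z_0\equiv g'$. Since $G'_f$ is countable, being a solution is a Borel condition on $I$ and the unknowns. This proves Step 1.

\emph{Step 2: there is a continuous map $\Lambda:\mathcal P(V)\to G'$ with $t(I)\sim\Lambda(I)$.} The Jankov--von Neumann theorem \cite[18.1]{Kechris} gives a Baire measurable such map, which is continuous on a dense $G_\delta$ set $\Omega$. By \cite[Theorem 5.2]{Blass}, there are a partition of $V$ into finite sets $V_k$ and subsets $A_k\subset V_k$ such that $I\in\Omega$ whenever $I\cap V_k=A_k$ for infinitely many $k$. Let $V^0,A^0$ be the unions of the $V_k,A_k$ over even $k$, and $V^1,A^1$ the unions over odd $k$. We replace $\Lambda$ by the continuous map
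$$I\mapsto\Lambda\big((I\cap V^0)\cup A^1\big)\,\Lambda(A^1)^{-1}\,\Lambda\big((I\cap V^1)\cup A^0\big)\,\Lambda(A^0)^{-1}.$$

\emph{Step 3: the map can be made multiplicative.} The function $\Lambda(I\cup J)^{-1}\Lambda(I)\Lambda(J)$ is continuous on the compact space of disjoint pairs $(I,J)$ and takes values in the countable set $G'_f$. By the Baire category theorem it has a constant value $\kappa$ on a nonempty open set. So there are a finite set $V_*\subset V$ and disjoint $A,B\subset V_*$ such that, with $\gamma(I)=\Lambda(A\cup B\cup I)\kappa$,
$$\Lambda(A\cup I)\,\Lambda(B\cup J)=\gamma(I\cup J)\qquad\text{for all disjoint }I,J\subset V\setminus V_*.$$
Expanding each factor by this formula gives $\gamma(I)\gamma(\emptyset)^{-1}\gamma(J)=\gamma(I\cup J)$. Hence the continuous map $u(I)=\gamma(\emptyset)^{-1}\gamma(I)$ satisfies $u(I\cup J)=u(I)u(J)$, and also $t(I)\sim u(I)$. Put $u_v=u(\{v\})$ for $v\notin V_*$, and $u_v=1$ for $v\in V_*$. These elements lie in $G'_f$, commute and tend to $1$. By continuity $u(I)=\prod_{v\in I}u_v$, as required.

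Finally, a divergent sequence has a subsequence whose terms lie in distinct pieces of a principal exhaustion: choose the terms and the $K_i$ alternately. Choosing arbitrary curves in the other pieces gives the last assertion.
\end{proof}

We now show that each $u_v$, with finitely many exceptions, singles out one curve.

\begin{definition}[\sc Corresponding sequences]
Divergent sequences $(c_n)$ in $S$ and $(d_n)$ in $S'$ \emph{correspond}, written $(c_n)\approx(d_n)$, if every infinite set of indices has an infinite subset along which $(\tau_{c_n})$ is matched with a sequence $(u_n)$ satisfying $\partial u_n=\{d_n\}$.
\end{definition}

\begin{proposition}\label{PROP:Correspondence}
The following hold.
\begin{enumerate}
\item If $(\tau_{c_n})$ is matched with $(u_n)$, then $\partial u_n$ is a single curve $d_n$ for almost all $n$, and $(c_n)\approx(d_n)$. Thus every divergent sequence has a subsequence which corresponds to some sequence.
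\item If $(c_n)\approx(d_n)$ for $\Phi$, then $(d_n)\approx(c_n)$ for $\Phi^{-1}$.
\item Let $(c_n)\approx(d_n)$ and $(a_n)\approx(b_n)$. Then, for almost all $n$, we have $c_n=a_n$ if and only if $d_n=b_n$, and $c_n$ crosses $a_n$ if and only if $d_n$ crosses $b_n$.
\item If $(c_n)\approx(d_n)$ and $g\sim g'$, then $(g(c_n))\approx(g'(d_n))$.
\end{enumerate}
\end{proposition}

\begin{proof}
Suppose that $(\tau_{c_n})$ is matched with $(u_n)$, that $d_n\in\partial u_n$, and that $(w_n)$ is matched with $(\tau_{d_n})$. We claim that $\partial w_n=\{c_n\}$ for almost all $n$.

By Lemma \ref{LEM:Transfer}, almost every $w_n$ is nontrivial. If the claim fails, pass to a subsequence and choose $a_n\in\partial w_n\setminus\{c_n\}$. This sequence diverges, so Remark \ref{RMK:Choices} gives a divergent sequence $(b_n)$ with $b_n$ crossing $a_n$ and not $c_n$. Along a further subsequence, $(\tau_{b_n})$ is matched with some $(y_n)$. We apply Lemma \ref{LEM:Transfer} twice, for almost all $n$. Since $\tau_{b_n}$ commutes with $\tau_{c_n}$, the element $y_n$ commutes with $u_n$. So $y_n(d_n)$ lies in $\partial u_n$ and does not cross $d_n$. Thus $\tau_{d_n}$ commutes with $y_n\tau_{d_n}y_n^{-1}$, and hence $w_n$ commutes with $\tau_{b_n}w_n\tau_{b_n}^{-1}$. But $a_n\in\partial w_n$ crosses $\tau_{b_n}(a_n)\in\partial(\tau_{b_n}w_n\tau_{b_n}^{-1})$. This contradiction proves the claim.

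Now $c_n\in\partial w_n$, so the claim applies with the two surfaces exchanged. It gives $\partial u_n=\{d_n\}$ for almost all $n$.

In (1), almost every $u_n$ is nontrivial, and any choice of $d_n\in\partial u_n$ diverges. By Proposition \ref{PROP:Lifting} for $\Phi^{-1}$, every infinite set of indices has an infinite subset along which a sequence $(w_n)$ as above exists. So (1) and (2) follow from what we have just proved. For (3), pass to a subsequence along which $(\tau_{c_n})$ and $(\tau_{a_n})$ are matched as in the definition. If these twists are equal, or commute, then so do the matched elements, by Lemma \ref{LEM:Transfer}. Then $d_n$ and $b_n$ are equal, or do not cross, respectively. The converses follow from (2). For (4), conjugate the matched sequences by $g$ and $g'$, and invert both if $g$ reverses orientation.
\end{proof}

\section{Topological properties}\label{SEC:Topological}

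Here we recover the ends of the surface, and their types, from the correspondence $\approx$.

\begin{proposition}\label{PROP:Ends}
There is a homeomorphism $\psi:E_\infty(S)\to E_\infty(S')$ such that:
\begin{enumerate}
\item if $(c_n)\approx(d_n)$ and $c_n\to e$, then $d_n\to\psi(e)$;
\item if $g\sim g'$, then $\psi(\supp(g))=\supp(g')$.
\end{enumerate}
\end{proposition}

\begin{proof}
Given $e$, take a sequence converging to $e$. It has a subsequence which corresponds to a convergent sequence, and we let $\psi(e)$ be the limit of the latter. Suppose that $(c_n)\approx(d_n)$ and $(a_n)\approx(b_n)$ are two such choices. By Remark \ref{RMK:Choices}, some divergent sequence crosses both $c_n$ and $a_n$ termwise. A subsequence of it corresponds to a divergent sequence crossing both $d_n$ and $b_n$, so these have the same limit. Hence $\psi$ is well defined and satisfies (1). By symmetry it is a bijection.

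If $c_n\to e$ with $g(c_n)\neq c_n$, and $(c_n)\approx(d_n)$, then $g'(d_n)\ne d_n$ for almost all $n$ by Proposition \ref{PROP:Correspondence}. This and its symmetric statement give (2).

Every closed set $C\subset E_\infty(S)$ is the support of an element of $G$. Indeed, fix a principal exhaustion. For each $i$ and each component $W$ of $S\setminus K_i$ with $\widehat W\cap C\ne\emptyset$, choose a curve $c$ in the piece of level $i$ contained in $\overline W$. The product of the elements $\tau_c$ has support $C$. By (2), both $\psi$ and $\psi^{-1}$ send closed sets to closed sets.
\end{proof}

Say that a finite multicurve $M$ \emph{splits} $S$ if $\C^0(Y)\neq\emptyset$ for at least two components $Y$ of $S\setminus M$. A single curve fails to split $S$ exactly when it is nonseparating or outer.

\begin{lemma}\label{LEM:Splitting}
Let $M_n$ be multicurves with one curve each, or with two curves each. Suppose that their curves converge to one end $e$ and correspond to the curves of multicurves $M'_n$. Then, for almost all $n$, $M_n$ splits $S$ if and only if $M'_n$ splits $S'$.
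\end{lemma}

\begin{proof}
By symmetry, suppose that along a subsequence $M_n$ splits and $M'_n$ does not. Choose $i(n)\to\infty$ so that $M_n$ is outside $K_{i(n)+1}$ and lies in the component $W_n$ of $S\setminus K_{i(n)}$ with $e\in\widehat W_n$. Since $\partial W_n$ is one separating curve, the components of $W_n\setminus M_n$ are in bijection with those of $S\setminus M_n$. The one adjacent to $\partial W_n$ contains the interior of a piece, and the others are components of $S\setminus M_n$. So there are curves $a_n$ and $b_n$ in different components of $W_n\setminus M_n$, not parallel to their boundaries. They converge to $e$.

Along a subsequence they correspond to curves $a'_n$ and $b'_n$, which converge to $\psi(e)$, do not belong to $M'_n$ and do not cross it. These lie in the same component of $S'\setminus M'_n$. Choose components $W'_n$ of complements of principal subsurfaces, shrinking to $\psi(e)$, such that $\C^0(W'_n)$ contains $M'_n$, $a'_n$ and $b'_n$. Then $a'_n$ and $b'_n$ lie in the same component of $W'_n\setminus M'_n$, and some curve in that component crosses both. These curves diverge. Pulling back a subsequence of them, we obtain curves which cross $a_n$ and $b_n$ but not $M_n$. This is impossible.
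\end{proof}

\begin{proposition}\label{PROP:Types}
We have $\psi(E_g(S))=E_g(S')$ and $\psi(E_p(S))=E_p(S')$.
\end{proposition}

\begin{proof}
The set $E_g(S)$ consists of the limits of nonseparating curves, and $E_p(S)$ of the limits of outer curves. Let $(c_n)\approx(d_n)$, where the $c_n$ are nonseparating and converge to $e$. All neighbourhoods of $e$ have infinite genus, so there are $a_n\to e$ such that $a_n$ and $c_n$ bound a twice-holed torus. Neither curve splits $S$, but the pair does. Along a subsequence $(a_n)\approx(b_n)$, and by Lemma \ref{LEM:Splitting} the same is true of $b_n$ and $d_n$ for almost all $n$. If one of two disjoint non-splitting curves is outer, then the pair does not split. So $d_n$ is nonseparating.

Applying this to all subsequences, and to $\Phi^{-1}$, we see that for corresponding convergent sequences $c_n$ is nonseparating exactly when $d_n$ is, for almost all $n$. By Lemma \ref{LEM:Splitting} the same holds for outer curves. The proposition follows.
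\end{proof}

\begin{lemma}\label{LEM:Richards}
Suppose that a homeomorphism $\psi:E_\infty(S)\to E_\infty(S')$ maps $E_g(S)$ onto $E_g(S')$ and $E_p(S)$ onto $E_p(S')$. Then $S$ and $S'$ become homeomorphic after adding finitely many handles and punctures. In particular, they are homeomorphic at infinity.
\end{lemma}

\begin{proof}
If $E_p(S)=\emptyset$, both surfaces have finitely many punctures. After making these numbers equal, $\psi$ extends to a homeomorphism $E(S)\to E(S')$.

Otherwise both surfaces have infinitely many punctures, and we extend $\psi$ by a standard back-and-forth argument. Fix metrics on the end spaces, enumerate the punctures, and let $r(p)$ be a point of $E_p$ closest to the puncture $p$. The distance from $p$ to $r(p)$ tends to zero along the enumeration. At stage $n$, pair the first unpaired puncture $p$ of $S$ with an unpaired puncture within $1/n$ of $\psi(r(p))$. Then pair the first unpaired puncture $p'$ of $S'$ with an unpaired puncture within $1/n$ of $\psi^{-1}(r(p'))$. If distinct punctures converge to $e$, their partners converge to $\psi(e)$. So the extension is a homeomorphism.

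The genera are both finite or both infinite, and we make them equal by adding handles. The surfaces are now homeomorphic by the classification theorem \cite{Richards}. The handles and punctures can all be added inside principal subsurfaces, which gives the last assertion.
\end{proof}

\section{Proof of Theorem \ref{THM:Main}}\label{SEC:Proof}

Propositions \ref{PROP:Ends} and \ref{PROP:Types} and Lemma \ref{LEM:Richards} show that $S$ and $S'$ are homeomorphic at infinity. It remains to prove that $\Phi$ is geometric in the three cases. So far the image of a curve is defined only along a sequence, and we need to remove this dependence. Say that a map $\phi:\C^0(S)\to\C^0(S')$ \emph{represents} $\Phi$ if $(c_n)\approx(\phi(c_n))$ for every divergent sequence $(c_n)$.

\begin{proposition}\label{PROP:Geometric}
If $\Phi$ and $\Phi^{-1}$ are represented by maps $\phi$ and $\phi'$, then $\Phi$ is induced by a unique homeomorphism at infinity.
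\end{proposition}

\begin{proof}
A property of curves, or of pairs of curves, holds near infinity if it holds for almost all terms of all divergent sequences. So Proposition \ref{PROP:Correspondence} gives a principal subsurface $K_0$ such that, on curves outside $K_0$, the map $\phi$ is injective, preserves crossing and non-crossing, and satisfies $\phi'\phi={\rm id}$. Choose $K'_0$ in the same way for $\phi'$.

For each component $Z$ of $S'\setminus K'_0$ choose $a_Z\in\C^0(Z)$. Let $K'_1$ be a principal subsurface whose interior contains $K'_0$ and all the $a_Z$. Since $\phi$ preserves divergence, there is a principal $K_1\supset K_0$, containing all the $\phi'(a_Z)$, such that $\phi$ sends curves outside $K_1$ to curves outside $K'_1$. Let $K_2\supset K_1$ be principal, with its boundary curves outside $K_1$.

Fix a component $W$ of $S\setminus K_2$ with boundary curve $\gamma$, and put $\gamma'=\phi(\gamma)$. The curves of $\phi(\C^0(W))$ differ from $\gamma'$ and do not cross it, and any two of them are crossed by a third. So they lie in a single component $W'$ of $S'\setminus(K'_0\cup\gamma')$. Conversely, fix $c\in\C^0(W)$ and let $d\in\C^0(W')$. Choose $b\in\C^0(W')$ crossing $d$ and $\phi(c)$. The curves $\phi'(b)$ and $\phi'(d)$ do not cross $\gamma$, while $\phi'(b)$ crosses both $c$ and $\phi'(d)$. Hence $\phi'(d)\in\C^0(W)$. Therefore $\phi$ restricts to an isomorphism $\C(W)\to\C(W')$.

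In particular, $W'$ has infinite type and contains no $a_Z$. Each $K'_1\cap Z$ is connected and misses $\gamma'$. It follows that $W'$ is disjoint from $K'_1$, and is bounded by $\gamma'$ alone. By \cite[Theorem 1]{HMV}, every isomorphism between curve graphs of infinite-type surfaces without boundary is induced by a homeomorphism. So there is a homeomorphism $h_W:W\to W'$ of open surfaces that induces $\phi$ on $\C^0(W)$.

The surfaces $W'$ obtained from different components have disjoint boundaries and no curve in common, so they are disjoint. The complement of their union has finite type. Otherwise it would contain a divergent sequence, whose image under $\phi'$ would eventually be outside $K_2$. Now enlarge $K_2$ so that it contains a collar of each $\partial W$, and also a neighbourhood of any puncture which $h_W$ sends to the end of $W'$ at $\gamma'$. The maps $h_W$ then restrict to a homeomorphism at infinity $h$, which agrees with $\phi$ near infinity.

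Let $g\sim g'$ and let $(c_n)$ diverge. Then $(g(c_n))$ corresponds both to $(\phi g(c_n))$ and to $(g'\phi(c_n))$, so these agree for almost all $n$. Hence $h$ induces $\Phi$.

If $h_1$ also induces $\Phi$, then $k=h_1^{-1}h$ commutes near infinity with each $g\in G$. Suppose that $k(c_n)\ne c_n$ for a divergent sequence. Choose a divergent $(b_n)$ with $b_n$ crossing $k(c_n)$ and not $c_n$. Pass to a subsequence in which $b_m$ crosses none of $b_n$, $c_n$, $k(c_n)$ for $m\ne n$. Then $\prod_n\tau_{b_n}$ fixes every $c_n$ and moves every $k(c_n)$, a contradiction.
\end{proof}

\emph{Case (a).} We only use that the graph of $\Phi$ is analytic. The graph of $\Phi^{-1}$ is then analytic too.

\begin{lemma}\label{LEM:Continuous}
If the graph of $\Phi$ is analytic, then there are an open subgroup $U<G$ and a continuous homomorphism $\theta:U\to G'$ with $g\sim\theta(g)$ for all $g\in U$.
\end{lemma}

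\begin{proof}
Choose a Baire measurable $\Lambda:G\to G'$ with $g\sim\Lambda(g)$. The function $\Lambda(xy)^{-1}\Lambda(x)\Lambda(y)$ is Baire measurable and takes countably many values. So it has a constant value $\kappa$ on a comeagre subset of some $x_0U\times Uy_0$, where $U$ is an open subgroup. Put $\alpha(u)=\Lambda(x_0u)$, $\beta(w)=\Lambda(wy_0)$ and $\gamma(z)=\Lambda(x_0zy_0)\kappa$. Then $\alpha(u)\beta(w)=\gamma(uw)$ for generic $(u,w)\in U^2$.

Fix $g\in U$. For generic $(u,w)$ we have $\alpha(ug)\beta(w)=\gamma(ugw)=\alpha(u)\beta(gw)$, that is,
$$\alpha(u)^{-1}\alpha(ug)=\beta(gw)\beta(w)^{-1}.$$
By the Kuratowski--Ulam theorem, the left side has a constant value $\theta(g)$ for generic $u$. It follows that $\theta$ is a homomorphism and that $g\sim\theta(g)$. The map $\alpha$ is continuous on a comeagre set $\Omega$. If $g_n\to g$, then for generic $u$ the points $ug_n$ and $ug$ all lie in $\Omega$, and
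$$\theta(g_n)=\alpha(u)^{-1}\alpha(ug_n)\longrightarrow\alpha(u)^{-1}\alpha(ug)=\theta(g).$$
Thus $\theta$ is continuous.
\end{proof}

For $c$ near infinity we have $\tau_c\in U$ and $\theta(\tau_c)\in G'_f$. If $(c_n)$ is a divergent sequence of such curves and no two terms cross, then $(\tau_{c_n})$ is matched with $(\theta(\tau_{c_n}))$ by continuity. Every divergent sequence has a subsequence of this kind. By Proposition \ref{PROP:Correspondence}(1), $\partial\theta(\tau_c)$ is a single curve $\phi(c)$ for $c$ near infinity, and $\phi$, extended arbitrarily, represents $\Phi$. The same applies to $\Phi^{-1}$, and Proposition \ref{PROP:Geometric} finishes this case.

\medskip
\emph{Case (b).} We prove that the graph of $\Phi$ is analytic. Cover $E_\infty(S)$ by finitely many neighbourhoods as in the definition of wandering ends. Let $K$ be a principal subsurface containing their boundaries in its interior. Each component $D$ of $S\setminus K$ lies in one of them. So there is a homeomorphism $s$ such that the sets $s^m(\overline D)$, for $m\ge0$, are disjoint and leave every compact set. Replacing $s$ by $s^2$, we may assume that $s\in G$.

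Let $U_D$ be the group of classes supported in $\overline D$. The open subgroup $U_K$ is the product of the groups $U_D$, and has countable index in $G$. It therefore suffices to prove that $\{(g,g')\in U_D\times G':g\sim g'\}$ is analytic.

For $c\in\C^0(D)$ put $t_c=\prod_{m\ge0}T_{s^m(c)}^{\,m+1}$. Given $g\in U_D$, consider the following conditions on $x,y\in G$:
\begin{enumerate}
\item[(i)] $\supp(x^{-1}s^{-1}xs)\subset s^{-1}(\widehat D)$;
\item[(ii)] $xt_cx^{-1}\equiv t_{g(c)}$ for all $c\in\C^0(D)$;
\item[(iii)] $\supp(y)\subset\widehat D$ and $\supp(y^{-1}x)\cap\widehat D=\emptyset$.
\end{enumerate}
They hold for $x=\prod_{m\ge0}s^mgs^{-m}$ and $y=g$, since then $x^{-1}s^{-1}xs=s^{-1}gs$. We claim that $y\equiv g$ in every solution.

By (i), there is a principal $L$ such that $xs(a)=sx(a)$ for all curves $a$ outside $L$ that do not lie in $s^{-1}(D)$. Almost every $s^m(D)$ is disjoint from $L$. So, for $c\in\C^0(D)$ near infinity, the formula applies to $a=s^m(c)$ for every $m\ge0$, and gives $xs^m(c)=s^mx(c)$. On the other hand, (ii) and Lemma \ref{LEM:Multitwists}(1) give $xs^m(c)=s^mg(c)$ for almost all $m$. Hence $x(c)=g(c)$, and $\supp(g^{-1}x)$ misses $\widehat D$. By (iii), $\supp(y^{-1}g)$ misses $\widehat D$ as well. It is also contained in $\widehat D$, so $y\equiv g$.

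Now replace $s$ and the $t_c$ by representatives of their images under $\Phi$, and the two clopen sets by their images under $\psi$. By Proposition \ref{PROP:Ends}(2), we have $g\sim g'$ if and only if the new system has a solution in $G'$ with $y\equiv g'$. The support conditions are Borel, and each $g(c)$ is a locally constant function of $g$. So the set in question is analytic.

\medskip
\emph{Case (c).} We use the following special case of \cite[Theorem 7]{DFV}, which holds under ${\rm OCA}+{\rm MA}_{\aleph_1}$. Let $(M_v)_{v\in V}$ be a countably infinite family of countably infinite sets, and let $\Theta$ be a bijection of $\prod_vM_v/\Fin$. Suppose that whenever two sequences agree on almost all of a set $I\subset V$, so do their images. Then there are $f:V\to V$ and $h_v:M_{f(v)}\to M_v$ such that $\Theta$ is induced by $(x_v)\mapsto(h_v(x_{f(v)}))$.

Let $V$ be the set of pieces of a principal exhaustion. By Propositions \ref{PROP:Lifting} and \ref{PROP:Correspondence}, each $c\in\prod_v\C^0(v)$ corresponds to a sequence $F(c)$, unique up to finitely many terms. If $c$ and $c'$ agree on almost all of $I$, then so do $F(c)$ and $F(c')$. Identify the countable set $\C^0(S')$ with $\Z$, and apply the theorem to
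$$M_v=\C^0(v)\times\Z,\qquad\Theta(c,z)=(c,z+F(c)).$$
We have $f(v)=v$ for almost all $v$. Otherwise there would be an infinite set $I$ disjoint from $f(I)$, and changing $c$ on $I$ would not change $\Theta(c,z)$ there. Taking $z=0$, we obtain maps $\phi_v$ with $F(c)_v=\phi_v(c_v)$ for almost all $v$, for each $c$. A divergent sequence of curves lying in pieces has a subsequence lying in distinct pieces. So every such sequence corresponds to its image under $\bigcup_v\phi_v$.

Let $X$ be a locally finite set of curves. Choose a principal exhaustion in which every curve of $X$ that is not outside $K_i$ belongs to $\C^0(K_{i+1})$. Then almost every curve of $X$ lies in a piece of one of the exhaustions $(K_{2i})$ and $(K_{2i+1})$. We thus obtain $\phi_X:X\to\C^0(S')$ such that $(c_n)\approx(\phi_X(c_n))$ for every divergent sequence in $X$. By Proposition \ref{PROP:Correspondence}(3), $\phi_X$ and $\phi_Y$ agree on almost all of $X\cap Y$.

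We glue these maps by Todor\v{c}evi\'c's argument for coherent families \cite[\S8]{Todorcevic}. Recall that OCA says that a graph with an open edge relation on a separable metrizable space either has an uncountable clique or is countably chromatic. View each $\phi_X$ as a point of $\mathcal P(\C^0(S)\times\C^0(S'))$, and join two of them if they take different values at some curve. This relation is open.

Under ${\rm MA}_{\aleph_1}$, any $\aleph_1$ functions $\N\to\N$ are eventually dominated by a single one. So any $\aleph_1$ locally finite sets $X$ are almost contained in a single locally finite set $Z$. The sets $\phi_X\setminus\phi_Z$ are finite, so two of them are equal, and the corresponding maps are not joined. Thus there is no uncountable clique, and the maps $\phi_X$ fall into countably many families of pairwise compatible maps. Countably many locally finite sets are also almost contained in a single one. Hence one of these families has the property that every locally finite set is almost contained in the domain of one of its members. The union $\phi$ of this family, extended arbitrarily, agrees with each $\phi_X$ on almost all of $X$. It therefore represents $\Phi$. The same applies to $\Phi^{-1}$, and Proposition \ref{PROP:Geometric} completes the proof. \qed

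\section{Proof of Theorems \ref{THM:Classification}, \ref{THM:Local} and \ref{THM:Out}}\label{SEC:Applications}

\begin{proof}[Proof of Theorem \ref{THM:Local}]
As in \cite[\S4]{BDR}, $G_f$ is the set of elements of $G$ with countable conjugacy class. Indeed, $G_f$ is countable and normal. If $g\notin G_f$, then $g$ moves every term of a divergent sequence $(c_n)$. The elements $v_n=\tau_{c_n}^{-1}g\tau_{c_n}g^{-1}$ are nontrivial and tend to $1$. Pass to a subsequence in which the elements $\tau_{c_n}$ and $g\tau_{c_n}g^{-1}$ commute with those of other indices, and the subproducts of the $v_n$ are distinct. Then the conjugates of $g$ by the products $\prod_{n\in I}\tau_{c_n}$ are distinct.

Hence $\theta(G_f)=G'_f$, and $\theta$ induces an isomorphism $\Phi:G_\infty\to G'_\infty$. An element that centralizes $G'_f$ fixes the curves near infinity, so it lies in $G'_f$. Therefore $g\sim g'$ if and only if there is $n\in G'_f$ such that
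$$(g'n)\,\theta(x)\,(g'n)^{-1}=\theta(gxg^{-1})\qquad\text{for all }x\in G_f.$$
For each $x$, the right side is a locally constant function of $g$. So $\Phi$ is Borel, and Theorem \ref{THM:Main}(a) provides $h:\overline{S\setminus K}\to\overline{S'\setminus K'}$.

Extending by the identity, $\beta(g)=hgh^{-1}$ defines an isomorphism of topological groups $U_K\to U_{K'}$, and $\theta(g)\equiv\beta(g)$ on $G\cap U_K$. If $\theta$ is continuous, then $\theta(g)^{-1}\beta(g)$ is continuous and takes countably many values. So it has a constant value $n\in\Mod_f(S')$ on a coset $g_0U$ of an open subgroup. This gives $\theta(u)=n\beta(u)n^{-1}$ for $u\in U$. The centralizer of $n$ is open, so $\theta=\beta$ on a smaller open subgroup.
\end{proof}

\begin{proof}[Proof of Theorem \ref{THM:Classification}]
Theorem \ref{THM:Main} gives (1)$\Rightarrow$(3), and Theorem \ref{THM:Local} gives (2)$\Rightarrow$(3). A homeomorphism at infinity conjugates some $U_K$ to some $U_{K'}$, so (3)$\Rightarrow$(2). It also induces a map $\psi$ as in Lemma \ref{LEM:Richards}, so (3)$\Rightarrow$(4).

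For (4)$\Rightarrow$(1), suppose that $S'$ is obtained from $S$ by replacing a disc with a one-holed torus or a punctured disc $Y$. Let $S_0$ be the common part of the two surfaces. Every orientation-preserving homeomorphism of $S$ can be composed with a finitely supported one so as to become the identity on the disc. The same holds for $S'$ and $Y$, by the classification of finite-type surfaces. So the mapping class group of $S_0$, relative to its boundary, surjects onto both quotients. In both cases the kernel consists of the classes that fix the curves near infinity.
\end{proof}

\begin{proof}[Proof of Theorem \ref{THM:Out}]
Both surfaces have wandering ends and no punctures. Let $\mathcal M$ be the group of homeomorphisms at infinity from $S$ to itself, and let $Q=\Mod^*(S)/\Mod_f(S)<\mathcal M$. By Theorem \ref{THM:Main}(b), ${\rm Aut}(Q)$ is the normalizer of $Q$ in $\mathcal M$.

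Each $h\in\mathcal M$ has a locally constant sign $\varepsilon:E(S)\to\{\pm1\}$, which records where it preserves orientation. For $g\in\Mod(S)$, the sign of $hgh^{-1}$ at $h(e)$ is $\varepsilon(e)\varepsilon(g(e))$. The group $\Mod(S)$ induces all homeomorphisms of the Cantor set $E(S)$. If $\varepsilon$ is not constant, we can thus choose $g$ fixing one end and moving another to an end of the opposite sign. Then $hgh^{-1}\notin Q$. So the normalizer lies in the subgroup $\mathcal M_0$ of elements with constant sign.

For $h:\overline{S\setminus K}\to\overline{S\setminus K'}$ in $\mathcal M_0$, put ${\rm ind}(h)={\rm genus}(K')-{\rm genus}(K)$. This number does not change when $K$ is enlarged, so it defines a homomorphism $\mathcal M_0\to\Z$ that vanishes on $Q$. If ${\rm ind}(h)=0$, then the compact surfaces $K$ and $K'$ have the same genus and the same number of boundary curves. Since $h$ has constant sign, it extends over $K$. Thus $Q$ is the kernel of ${\rm ind}$, the normalizer is $\mathcal M_0$, and ${\rm Out}(Q)$ is the image of ${\rm ind}$. This image is trivial for the sphere minus a Cantor set. For the blooming Cantor tree it is $\Z$, because one-holed subsurfaces of genus one and of genus two have homeomorphic complements.
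\end{proof}

\end{document}
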